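# Leptophilic dark matter with a light $Z'$ mediator: from xenon recoils to $e^+e^-$ collisions at threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Dirac dark matter that annihilates into charged leptons through a $Z'$ lighter than the dark matter pair, the case that Chen, Wang and Wang found hard to test. For this mass range we derive an explicit upper bound on the luminosity needed for a $5\sigma$ mono-photon excess at an $e^+e^-$ collider running just above the pair threshold. The bound holds for all perturbative couplings for which annihilation into leptons does not leave too much dark matter. For 430 GeV dark matter and a 0.8 TeV mediator it gives $1.1\,{\rm ab}^{-1}$, against the earlier $11\,{\rm ab}^{-1}$. It stays finite as the mediator approaches the resonance, although the signal rate vanishes there. We also show that a kinetic mixing tuned to evade the xenon limits forces a Drell–Yan peak of calculable minimum size. For the 0.5 and 0.6 TeV benchmarks we estimate this peak to exceed $5\sigma$ at the HL-LHC. All results are at leading order, with statistical errors only.

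## I. Introduction

The particle nature of dark matter (DM) is being probed by underground detectors, cosmic-ray observatories and colliders. The positron excess seen by PAMELA and AMS-02 drew attention to DM that interacts only with leptons, for which $e^+e^-$ colliders are the natural test. Chen, Wang and Wang [1] studied a 430 GeV Dirac fermion $\chi$ coupled to charged leptons through a vector boson $Z'$. They found that the DM is easy to produce when $Z'\to\bar\chi\chi$ is open. Their four lighter benchmarks, $M_{Z'}=0.5$–$0.8$ TeV, needed between $113\,{\rm fb}^{-1}$ and $11\,{\rm ab}^{-1}$ at a 1.5 TeV collider. Masses closer to the resonance were not treated.

Much work has been done on both sides of this problem. Birkedal, Matchev and Perelstein [2] related the relic density to the mono-photon rate by detailed balance. They used an expansion in the DM velocity, which fails near a pole. Detailed simulations now exist for contact operators [3], simplified models [4] and light mediators [5]. Resonant annihilation is known to weaken the collider signal of a thermal relic, and has been studied for dark photons [6] and the $Z$ funnel [7].

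Lepton loops also generate nuclear scattering [8, 9] and di-lepton resonances at the LHC [10]. These constraints assume a boundary condition for the kinetic mixing. Bell *et al.* [9] stressed that the direct-detection limits are therefore only naturalness bounds, and cancellations of the momentum-dependent mixing were studied in Ref. [11].

Here we obtain two results for the light mediator which, to our knowledge, are new. The main one is the luminosity bound of Eqs. (22) and (23). It replaces the four benchmarks by the continuous range of masses and couplings, improves the hardest benchmark tenfold, and is uniform up to the resonance. The second, Eq. (11), links xenon and LHC signals without any boundary condition on the kinetic mixing. No simulation is used. All new numbers are evaluated by hand from the displayed formulas and stated inputs.

In Section II we set up the model and bound its couplings by the relic density. Section III treats direct detection with a free kinetic mixing. Section IV contains the di-lepton and mono-photon searches, and Section V the conclusions.

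## II. The Model Setup

### A. The couplings and the cross sections

We take the interactions of Ref. [1],

$$\mathcal L=\lambda_\chi\,\bar\chi\gamma^\mu(1+\gamma_5)\chi\,Z'_\mu+\lambda_\ell\sum_{\ell=e,\mu,\tau}\bar\ell\gamma^\mu(1+\gamma_5)\ell\,Z'_\mu .\tag{1}$$

Only right-handed leptons couple, with strength $g_R=2\lambda_\ell$. We write $M=M_{Z'}$ and $m=m_\chi=430$ GeV, and consider $m<M<2m$. The $Z'$ width is then $\Gamma=\lambda_\ell^2M/2\pi$. For a DM pair of invariant mass squared $\hat s$, define

$$\epsilon=\frac{\hat s-4m^2}{4m^2},\qquad \delta=1-\frac{M^2}{4m^2},\qquad A=\frac{3\lambda_\ell^2\lambda_\chi^2}{8\pi m^2}.$$

We use the tree-level $Z'$ propagator. This requires $\Gamma\ll 2m-M$ and, for the DM loop to be negligible, $\lambda_\chi^2\ll8\pi\sqrt\delta$.

With $\beta^2=\epsilon/(1+\epsilon)$, the unpolarized cross section for $e^+e^-\to\bar\chi\chi$ is

$$\sigma(\epsilon)=\frac{\lambda_\ell^2\lambda_\chi^2\,\beta\,(\hat s-m^2)}{3\pi(\hat s-M^2)^2}=\frac A6\,\frac{\sqrt\epsilon\,f(\epsilon)}{(\epsilon+\delta)^2},\qquad f=\frac{1+4\epsilon/3}{\sqrt{1+\epsilon}} .\tag{2}$$

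Note that $f^2\ge1+5\epsilon/3$. By detailed balance, the annihilation cross section into three flavors is $3\sigma/\beta^2$. Multiplying by the relative velocity $v=2\sqrt{\epsilon(1+\epsilon)}/(1+2\epsilon)$ gives

$$\sigma_{\rm ann}v=\frac{A}{(\epsilon+\delta)^2}\,\frac{(1+4\epsilon/3)(1+\epsilon)}{1+2\epsilon}\le\frac{A\,(1+2\epsilon/3)}{(\epsilon+\delta)^2}.\tag{3}$$

### B. The relic density bound on the couplings

We assume standard freeze-out, in kinetic equilibrium and dominated by annihilation into leptons. Without any expansion in velocity, one has [1, 12]

$$\Omega h^2=\frac{2.14\times10^9\,{\rm GeV}^{-1}}{J\sqrt{g_*}\,M_{\rm pl}},\qquad J=2\int_0^\infty d\epsilon\;\sigma_{\rm ann}v\;{\rm erfc}\sqrt{x_f\epsilon}.\tag{4}$$

We use $g_*=86$ and $x_f=25$. Then $\Omega h^2\le0.12$ requires $J\ge J_0=61$ fb.

Integration by parts gives

$$\int_0^\infty\frac{{\rm erfc}\sqrt{x_f\epsilon}}{(\epsilon+\delta)^2}\,d\epsilon=\frac{\psi(x_f\delta)}{\delta},\qquad\psi(t)=1-\sqrt{\pi t}\,e^t\,{\rm erfc}\sqrt t\le\frac1{1+2t}.\tag{5}$$

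The last step is the standard lower bound on the Mills ratio.

The mean of $\epsilon$ with weight ${\rm erfc}\sqrt{x_f\epsilon}$ is $3/(4x_f)=0.03$. The decreasing factor $(\epsilon+\delta)^{-2}$ can only lower this mean. The term $2\epsilon/3$ in Eq. (3) therefore adds at most 2% to $J$, and

$$A\ \ge\ \frac{J_0\,\delta}{2.04\,\psi(x_f\delta)} .\tag{6}$$

Table I shows that Eq. (6) reproduces the couplings obtained with micrOMEGAs in Ref. [1], to the precision quoted there.

| $M$ [TeV] | $\delta$ | $\psi$ | $\lambda_\chi$, Eq. (6) | $\lambda_\chi$, Ref. [1] | $\sigma_1$ [cm²] | $\bar\xi_0$ |
|---|---|---|---|---|---|---|
| 0.5 | 0.662 | 0.0278 | 1.06 | 1.1 | $4.4\times10^{-47}$ | 4.33 |
| 0.6 | 0.513 | 0.0351 | 0.83 | 0.8 | $1.3\times10^{-47}$ | 4.45 |
| 0.7 | 0.337 | 0.0510 | 0.56 | 0.6 | $3.2\times10^{-48}$ | 4.55 |
| 0.8 | 0.135 | 0.1081 | 0.24 | 0.24 | $3.5\times10^{-49}$ | 4.63 |

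*Table I. The light benchmarks, with $\lambda_\ell=0.05$. The last two columns are defined in Section III and do not depend on $\lambda_\ell$.*

## III. The Direct Detection of DM with a Free Kinetic Mixing

In this section $\chi$ makes up all of the DM. The lepton loop mixes the $Z'$ with the hypercharge boson $B$ and with the photon. The mixing entries of the inverse propagator are $-g'g_Rq^2\Pi$ and $-eg_Rq^2\Pi$, where

$$8\pi\Pi(q^2)={\rm const}-\frac1{3\pi}\sum_\ell\int_0^1du\;6u(1-u)\ln\!\left[m_\ell^2-u(1-u)q^2-i0\right].\tag{7}$$

The operator $B_{\mu\nu}Z'^{\mu\nu}$ makes the constant a free parameter. We trade it for the real number $\xi$ defined by $8\pi\Pi(M^2)=\xi+i$.

As in Eq. (1), we assume no $Z$–$Z'$ mass mixing at tree level. The mass mixing induced by the $\tau$ Yukawa coupling is negligible here [10]. We also assume that no other charged state contributes appreciably to $\Pi(M^2)-\Pi(0)$.

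At the spacelike momentum $Q$ of a nuclear recoil, write $8\pi\Pi(-Q^2)=\xi+\xi_0(Q)$. The free constant cancels in $\xi_0$. For $q^2=M^2$, the real part of the integral in Eq. (7) is $\ln M^2-5/3$. For $q^2=-Q^2$, concavity of the logarithm bounds the integral from above by $\ln(m_\ell^2+Q^2/5)$. Hence

$$\xi_0(Q)\ge\bar\xi_0\equiv\frac1{3\pi}\sum_\ell\left[\ln\frac{M^2}{m_\ell^2+Q_{\max}^2/5}-\frac53\right]\qquad(Q\le Q_{\max}).\tag{8}$$

We take $Q_{\max}=0.14$ GeV, which covers xenon recoils up to 80 keV.

Photon exchange gives the proton a $Z'$ coupling of size $e^2g_R\Pi=\alpha\lambda_\ell(\xi+\xi_0)$. Let $\mu$ be the DM–proton reduced mass. The spin-independent cross section per nucleon in xenon is

$$\sigma_{\rm SI}=\sigma_1\,[\xi+\xi_0(Q)]^2,\qquad\sigma_1=\left(\frac{54}{131.3}\right)^2\frac{\mu^2\alpha^2\lambda_\ell^2\lambda_\chi^2}{\pi M^4}.$$

Equation (6) bounds $\sigma_1$ from below, with the values given in Table I.

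Suppose that an experiment sets a limit $\sigma_{\rm lim}$. If $\xi+\bar\xi_0>\sqrt{\sigma_{\rm lim}/\sigma_1}$, the rate exceeds that of the limiting cross section at every recoil energy in the window. An allowed model must therefore satisfy

$$-\xi\ \ge\ \bar\xi_0-\sqrt{\sigma_{\rm lim}/\sigma_1}.\tag{9}$$

Cancelling the mixing in the xenon detector thus forces a sizable mixing at the $Z'$ pole.

## IV. The Collider Searches for the Light $Z'$ and for the DM

### A. The di-lepton channel at the LHC

Right-handed leptons are produced in the Drell–Yan process only through $B$, and quarks reach the $Z'$ only through $B$. The two amplitudes share the same quark vertex and the same propagator into $B$. Let $X=(m_{\ell\ell}^2-M^2)/M\Gamma$. Since $g_R^2M^2\Pi(M^2)=M\Gamma(\xi+i)$, near the pole

$$\frac{\mathcal M}{\mathcal M_{\rm SM}}=1-\frac{\xi+i}{X+i},\qquad\left|\frac{\mathcal M}{\mathcal M_{\rm SM}}\right|^2=1+\frac{\xi^2-1-2\xi X}{X^2+1}.\tag{10}$$

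This is the line shape of Fano [13]. Its odd part drops out of any count weighted symmetrically about $M$. The even part gives an excess equal to the Standard Model (SM) Drell–Yan yield in a mass interval

$$\Delta_{\rm eq}=r_R\,\frac\pi2\,\Gamma\,(\xi^2-1),$$

where $r_R$ is the right-handed fraction of that yield. Whenever the right side of Eq. (9) is positive, it follows that

$$\boxed{\ \Delta_{\rm eq}\ \ge\ \frac{r_R\lambda_\ell^2M}{4}\left[\left(\bar\xi_0-\sqrt{\sigma_{\rm lim}/\sigma_1}\right)^2-1\right]\ }\tag{11}$$

for every allowed value of the kinetic mixing.

The tree-level $\gamma$ and $Z$ couplings give $r_R=0.33$ for up-type quarks and $0.19$ for down-type quarks. We use $r_R=0.28$, the value for equal parton luminosities.

Converting Eq. (11) to a significance needs detector inputs, so this last step is an estimate. Let $n$ be the number of background events per unit mass, $r_{\rm DY}$ its Drell–Yan fraction, and $\Delta_m$ the Gaussian mass resolution. Weighting events with the resolution function gives

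$$\mathcal S=r_{\rm DY}\,\Delta_{\rm eq}\left[\sum_{ee,\mu\mu}\frac{n}{2\sqrt\pi\,\Delta_m}\right]^{1/2}.\tag{12}$$

We use the following inputs.

- The density $n$ comes from the published ATLAS background fit for $139\,{\rm fb}^{-1}$ [14], scaled to $6\,{\rm ab}^{-1}$ for two HL-LHC experiments.
- We assume $r_{\rm DY}=0.7$, with $\Delta_m/M=1.2\%$ for electrons and $4\%$ for muons.
- We take $\sigma_{\rm lim}=2\times10^{-47}\,{\rm cm}^2$ as a conservative round value for the LZ limit at this mass [15]. We also show a tenfold stronger limit.

| $M$ [TeV] | $n_{ee},\,n_{\mu\mu}$ [GeV⁻¹] | $\Delta_{\rm eq}$ [GeV], LZ | $\mathcal S$ | $\Delta_{\rm eq}$ [GeV], LZ/10 | $\mathcal S$ |
|---|---|---|---|---|---|
| 0.5 | 91, 66 | 1.08 | 11 | 1.4 | 15 |
| 0.6 | 40, 28 | 0.98 | 6 | 1.6 | 10 |
| 0.7 | 19, 13 | 0.39 | 1.6 | 1.6 | 6 |
| 0.8 | 10, 6.7 | – | – | 0.57 | 1.6 |

*Table II. The minimum Drell–Yan excess and its estimated local significance at the HL-LHC, for $\lambda_\ell=0.05$. Both scale as $\lambda_\ell^2$. The densities $n$ refer to $139\,{\rm fb}^{-1}$.*

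On this estimate the two lightest benchmarks can be tested without a new collider, whatever their kinetic mixing. The 0.8 TeV benchmark escapes, and we now turn to the search that covers it.

### B. The mono-photon signal and its background

We keep the polarizations $P(e^-,e^+)=(+80\%,-30\%)$ of Ref. [1]. They multiply the $e_R^-e_L^+$ contribution to an unpolarized cross section by $w_R=2.34$, and the $e_L^-e_R^+$ contribution by $w_L=0.14$. We select events as follows.

- **Cut-1:** one photon with $p_T\ge10$ GeV and $|\eta|\le2.5$, and no lepton or jet, as in Ref. [1].
- **Cut-2:** photon energy $E\le(s-4m^2)/2\sqrt s$.

Let $p_1$, $p_2$ and $k$ be the electron, positron and photon momenta. Define $x=2E/\sqrt s$ and $a_i=1-2p_i\!\cdot\!k/s$. Then

$$a_1+a_2=2-x,\qquad a_i\ge1-x,\qquad\hat s=s(1-x),\qquad p_T^2=s(1-a_1)(1-a_2).$$

For $s$-channel vector exchange with massless electrons, tree-level initial-state radiation factorizes exactly at all angles [16]:

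$$d\sigma=\sigma(\hat s)\,dR,\qquad dR=\frac\alpha\pi\,(a_1^2+a_2^2)\,d\eta\,\frac{dE}{E}.\tag{13}$$

This covers the signal and the $Z$-mediated background.

The dominant background is $e^+e^-\to\nu_e(q_1)\bar\nu_e(q_2)\gamma$ through $W$ exchange. Its amplitude is known [17]. We rederive it in a form that yields a pointwise bound. Label $p_1,p_2,q_1,q_2$ by $1,2,3,4$, with $\langle ij\rangle[ji]$ equal to twice the scalar product, and put

$$\tau_i=2p_i\!\cdot\!q_i,\quad d_i=M_W^2+\tau_i,\quad j_1^\mu=\langle3|\gamma^\mu|1],\quad j_2^\mu=\langle2|\gamma^\mu|4].$$

For positive photon helicity choose the polarization vector $\zeta^\mu=\langle2|\gamma^\mu|k]/(\sqrt2\langle2k\rangle)$. Emission from the positron then vanishes, and $j_2\cdot\zeta=0$. The longitudinal parts of the $W$ propagators drop out because they meet conserved currents.

After removing a factor $eg^2/2$, emission from the electron and from the $W$ give

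$$T_e=\frac{\langle3|\,\gamma\!\cdot\!j_2\;\gamma\!\cdot\!(p_1-k)\;\gamma\!\cdot\!\zeta\,|1]}{2p_1\!\cdot\!k\;d_2}=\frac{2\sqrt2\,\langle32\rangle^2[43]}{\langle1k\rangle\langle2k\rangle\,d_2},$$

$$T_W=\frac{2(j_1\!\cdot\!j_2)(q_2\!\cdot\!\zeta)-2(j_1\!\cdot\!\zeta)(j_2\!\cdot\!k)}{d_1d_2}=\frac{2\sqrt2\,\langle32\rangle^2[4k][31]}{\langle2k\rangle\,d_1d_2}.$$

The Ward identity fixes their relative sign. Momentum conservation gives $[43]\langle31\rangle+[4k]\langle k1\rangle=[42]\langle21\rangle$, so

$$T_e+T_W=\frac{2\sqrt2\,\langle32\rangle^2}{\langle1k\rangle\langle2k\rangle\,d_1d_2}\left(M_W^2[43]-\langle21\rangle[31][42]\right).\tag{14}$$

Define $U_1=2p_1\!\cdot\!q_2=sa_1-\tau_1$ and $U_2=2p_2\!\cdot\!q_1=sa_2-\tau_2$. The squared modulus of the last bracket in Eq. (14) is

$$M_W^4\hat s+s\tau_1\tau_2+M_W^2(s\hat s-U_1U_2+\tau_1\tau_2)=sN,$$

where

$$N=(\tau_1+a_1M_W^2)(\tau_2+a_2M_W^2)-M_W^2p_T^2\left(1+\frac{M_W^2}{s}\right).\tag{15}$$

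The prefactor contains $|\langle32\rangle|^4=U_2^2$ and $|\langle1k\rangle\langle2k\rangle|^2=sp_T^2$. The other photon helicity replaces $U_2$ by $U_1$. Including the phase space and the spin average, we find

$$d\sigma_W=\frac\alpha\pi\,\sigma_\infty\,\frac{M_W^2}{s}\left\langle\frac{(U_1^2+U_2^2)\,N}{d_1^2d_2^2}\right\rangle d\eta\,\frac{dE}E,\qquad\sigma_\infty=\frac{G_F^2M_W^2}{2\pi}=54.5\ {\rm pb}.\tag{16}$$

The average is isotropic in the $\nu\bar\nu$ rest frame. Each $\tau_i$ is therefore uniform on $[0,sa_i]$.

We now use $0\le U_i\le sa_i$ and drop the negative term in Eq. (15). With $h_i=(\tau_i+a_iM_W^2)/d_i^2$, this gives

$$d\sigma_W\le\sigma_\infty\,sM_W^2\,\langle h_1h_2\rangle\,dR .$$

Extending the $\tau_i$ integral to infinity,

$$\langle h_i^2\rangle\le\frac1{sa_i}\int_0^\infty\frac{(\tau+a_iM_W^2)^2}{(\tau+M_W^2)^4}\,d\tau=\frac1{sM_W^2}\left[1+\frac{(1-a_i)^2}{3a_i}\right].$$

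Apply the Cauchy–Schwarz inequality to $\langle h_1h_2\rangle$, and bound the geometric mean of the two brackets by their arithmetic mean. Since $\sum_i(1-a_i)^2\le x^2$ and $a_i\ge1-x$,

$$d\sigma_W\le\sigma_\infty\left[1+\frac{x^2}{6(1-x)}\right]dR .\tag{17}$$

This holds at every photon energy and angle.

For $\sqrt s\le1$ TeV, Cut-2 gives $x<0.261$, so the bracket is below $1.016$. The $Z$-mediated cross section, per neutrino flavor and electron chirality, is

$$\sigma_{L,R}=\frac{g_Z^4\,c_{L,R}^2\;\hat s}{192\pi(\hat s-M_Z^2)^2},\qquad g_Z=\frac g{\cos\theta_W},\quad c_L=-0.269,\quad c_R=0.231 .$$

For $\hat s\ge4m^2$ we have $\sigma_L\le19.5$ fb and $\sigma_R\le14.4$ fb. We bound the $W$–$Z$ interference by the triangle inequality. The full $\nu\bar\nu\gamma$ background then satisfies $dB\le\sigma_B\,dR$, with

$$\sigma_B=w_L\left[\left(\sqrt{1.016\,\sigma_\infty}+\sqrt{\sigma_L}\right)^2+2\sigma_L\right]+3w_R\sigma_R\simeq8.15\ {\rm pb}.\tag{18}$$

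### C. The discovery luminosity

The photon energy measures $\epsilon$ through $E=(s-4m^2-4m^2\epsilon)/2\sqrt s$. We weight each event by $\sigma(\epsilon)$, whose shape is fixed by $m$ and $M$. For an integrated luminosity $L$, the weighted signal is $Lw_R\int\sigma^2dR$. The background variance is at most $L\sigma_B\int\sigma^2dR$. The significance therefore obeys

$$\mathcal S^2\ \ge\ L\,\frac{w_R^2}{\sigma_B}\int\sigma^2\,dR .\tag{19}$$

Cut-1 accepts $|\eta|\le\eta_0(E)=\min\{2.5,\ {\rm arccosh}(E/10\,{\rm GeV})\}$. Using $a_1^2+a_2^2\ge2(1-x/2)^2$, we obtain

$$\frac{dR}{d\epsilon}\ge\rho\equiv\frac{4\alpha}\pi\,\frac{2m^2}{\sqrt s}\left(1-\frac E{\sqrt s}\right)^2\frac{\eta_0(E)}E ,\tag{20}$$

with $\rho=0$ below 10 GeV. We take $\alpha=1/137$. The function $\ln\rho$ is concave in $\ln E$, so on any interval $\rho$ is smallest at an endpoint.

Inserting Eq. (2), we have

$$\int\sigma^2dR\ge\frac{A^2}{216\,\delta^2}\int\rho f^2\,dG,\qquad G(\epsilon)=\frac{\epsilon^2(\epsilon+3\delta)}{(\epsilon+\delta)^3}.\tag{21}$$

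Here $dG=6\delta^2\epsilon\,d\epsilon/(\epsilon+\delta)^4$ is a probability measure on $\epsilon\ge0$.

The couplings enter Eq. (21) only through $A/\delta$, which is the combination bounded by Eq. (6). Combining Eqs. (6), (19) and (21) gives our main result. For $\sqrt s\le1$ TeV, a $5\sigma$ excess requires at most

$$\boxed{\ L_{5\sigma}\le L_0\,\frac{\psi^2(x_f\delta)}{\int\rho f^2\,dG},\qquad L_0=\frac{25\cdot216\cdot2.04^2\,\sigma_B}{w_R^2J_0^2}\simeq9.0\ {\rm ab}^{-1}.\ }\tag{22}$$

A closed form follows at $\sqrt s=900$ GeV. The range $0\le\epsilon\le1/15$ corresponds to $39.1\ge E/{\rm GeV}\ge11.7$, and $\rho>0.18$ at both ends. The integral in Eq. (22) is thus at least $0.18\,G(1/15)$, and $G(1/15)\ge(1+15\delta)^{-2}$. With Eq. (5),

$$\boxed{\ L_{5\sigma}\le50\ {\rm ab}^{-1}\,\frac{\psi^2(25\delta)}{G(1/15)}\le50\ {\rm ab}^{-1}\left(\frac{1+15\delta}{1+50\delta}\right)^2\le50\ {\rm ab}^{-1}\ }\tag{23}$$

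for every mediator mass in our range.

Farther from the resonance a slightly higher energy does better. At $\sqrt s=950$ GeV we bound the integral by a lower sum over the six bins of Table III. Each bin contributes the product of its increment of $G$, the smaller endpoint value of $\rho$, and $1+5\epsilon/3$ at its lower edge in $\epsilon$. The results are listed in Table IV.

| $E$ [GeV] | 85.7 | 72 | 60 | 50 | 36 | 28 | 13 |
|---|---|---|---|---|---|---|---|
| $\epsilon$ | 0 | 0.0353 | 0.0661 | 0.0918 | 0.1278 | 0.1483 | 0.1869 |
| $\rho$ | 0.087 | 0.107 | 0.131 | 0.148 | 0.181 | 0.205 | 0.204 |
| $G$ for $M=0.8$ TeV | 0 | 0.111 | 0.254 | 0.360 | 0.480 | 0.536 | 0.621 |

*Table III. The bin edges at $\sqrt s=950$ GeV. Values of $\rho$ are rounded down.*

| $M$ [TeV] | $\sqrt s$ [TeV] | $\psi$ | $\int\rho f^2dG\ \ge$ | $L_{5\sigma}$ [ab⁻¹] $\le$ | Ref. [1] [ab⁻¹] |
|---|---|---|---|---|---|
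| 0.70 | 0.95 | 0.0510 | 0.051 | 0.46 | 0.58 |
| 0.80 | 0.95 | 0.1081 | 0.0955 | **1.1** | 11 |
| 0.83 | 0.95 | 0.174 | 0.109 | 2.5 | not treated |
| 0.85 | 0.90 | 0.322 | 0.150 | 6.2 | not treated |
| $\to0.86$ | 0.90 | 1 | 0.18 | 50 | not treated |

*Table IV. Upper bounds on the discovery luminosity for any couplings obeying Eq. (6).*

Several comments are in order.

First, the finite limit in Eq. (23) cannot be seen from the total rate. As $\delta\to0$, the thermal coupling scales as $A\propto\delta$, and the mono-photon cross section vanishes like $\sqrt\delta$. An inclusive count would need $L\propto1/\delta$. However, the signal concentrates in an interval $\Delta\epsilon\sim\delta$, where the background is also proportional to $\delta$. The two effects cancel in $S^2/B$. Running near threshold then puts this interval at low photon energy, where radiation is most probable.

Second, Eq. (23) extends to other DM couplings and masses.

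- For general couplings with $|g_\chi^A|\le|g_\chi^V|$, replace $\lambda_\chi$ by $g_\chi^V$. The coefficient $4/3$ in Eqs. (2) and (3) becomes $\frac23[1+(g_\chi^A/g_\chi^V)^2]$. The inequality in Eq. (3) and $f\ge1$ still hold, so Eq. (23) is unchanged.
- For heavier DM, scale $\sqrt s$ and the $p_T$ cut with $m$. Then $\rho$ is unchanged, $\sigma_B$ does not grow, and $x_f$ does not decrease. Since $g_*\le106.75$, the bounds weaken by at most 25%.

Third, we do not improve the mono-photon reach of the two lightest benchmarks. The same lower sum gives $0.30$ and $0.35\,{\rm ab}^{-1}$ for $M=0.5$ and $0.6$ TeV, above the $0.11$ and $0.29\,{\rm ab}^{-1}$ of Ref. [1]. These are the points covered by Section IV A.

Fourth, the bounds are tree-level statements for monochromatic beams and ideal photon measurement. They use the statistical criterion and the $\nu\bar\nu\gamma$ background of Ref. [1]. Higher-order radiation, beamstrahlung, residual Bhabha events and systematic errors, which are included in Refs. [3, 5], will raise the luminosity needed in practice. The calorimeter resolution quoted in Ref. [3] gives $\Delta\epsilon\simeq0.003$ at 900 GeV, so the idealization is reasonable only for $\delta\gtrsim0.01$, or $M\lesssim855$ GeV. For the 0.8 TeV benchmark, threshold running raises $S/B$ from $0.24\%$ to about $1\%$. The background must then be controlled to about $0.2\%$ rather than $0.05\%$.

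## V. Conclusions

A leptophilic $Z'$ below the DM pair threshold was the difficult case of Ref. [1]. We bounded the $\nu\bar\nu\gamma$ background at every photon energy and angle, and combined this with the unexpanded freeze-out integral. The result is a mono-photon discovery luminosity that is independent of the couplings and bounded uniformly in the mediator mass. The hardest earlier benchmark needs at most $1.1\,{\rm ab}^{-1}$ at 950 GeV, a tenfold improvement at a lower collision energy. A mediator only 10 GeV below the resonance needs at most $6.2\,{\rm ab}^{-1}$.

For lighter mediators, the lepton loops fix how much the kinetic mixing changes between nuclear recoils and the $Z'$ pole. A tuning that hides the DM from xenon therefore produces a minimum Drell–Yan excess, which we estimate to be visible at the HL-LHC for the 0.5 and 0.6 TeV benchmarks. An additional $Z$–$Z'$ mass mixing could be tuned against the xenon signal and is not covered by that argument. The mono-photon bound does not rely on either mixing.
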